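\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\seg}[1]{\langle #1\rangle}

\begin{document}
\title{\Large On minimal asymptotic bases of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $A=\{a_1<a_2<\cdots\}$ of nonnegative integers is an asymptotic basis of order $h$ if every large integer is a sum of $h$ of its elements. It is minimal if none of its proper subsets has this property. Erd\H os asked whether a minimal asymptotic basis of order $2$ can satisfy $a_k\sim\lambda k^2$ with $\lambda>0$. We solve this problem for every order and every constant: a minimal asymptotic basis of order $h$ with $a_k\sim\lambda k^h$ exists if and only if $\lambda\le\Gamma(1+1/h)^h/h!$. We also prove that every thin asymptotic basis of order $2$ can be made minimal by changing $o(\sqrt x)$ elements up to $x$.
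\end{abstract}

\section{Introduction}

Throughout, $\N=\{0,1,2,\dots\}$ and $h\ge2$ is a fixed integer. For $A=\{a_1<a_2<\cdots\}\subseteq\N$, put $A(x)=|A\cap[0,x]|$. Let $hA$ be the set of sums of $h$ elements of $A$, and let $r_A(n)$ count the representations of $n$ as such a sum, without regard to order. We call $A$ a \emph{basis of order $h$} if $hA=\N$, and an \emph{asymptotic basis of order $h$} if $\N\setminus hA$ is finite. An asymptotic basis is \emph{thin} if $A(x)=O(x^{1/h})$. It is \emph{minimal} if $\N\setminus h(A\setminus\{a\})$ is infinite for every $a\in A$. We write
$$c_h=\frac{(h!)^{1/h}}{\Gamma(1+1/h)}.$$

Two classical results describe how a thin basis can grow.

\medskip
\noindent{\bf Theorem A} (Cassels \cite{cassels}; see also \cite{nath-cassels}). {\em There are a basis of order $h$ and a number $\lambda>0$ such that $a_k=\lambda k^h+O(k^{h-1})$.}

\medskip
\noindent{\bf Theorem B} (St\"ohr \cite{stohr}; see also \cite{nath-cassels}). {\em Every basis $A$ of order $h$ satisfies $\limsup_{x\to\infty}A(x)/x^{1/h}\ge c_h$.}

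\medskip
The constants in constructions of thin bases were improved by Hofmeister \cite{hof}, Blomer \cite{blomer} and Schmitt \cite{schmitt}. Nathanson \cite[Problem 15]{nath-III} asked for the supremum of the $\lambda$ that occur in $a_k\sim\lambda k^h$, and whether it is attained.

Cassels obtains regular growth by adding superfluous elements to a basis. The following question asks whether this can be avoided.

\medskip
\noindent{\bf Problem} (Erd\H os; see \cite{EG} and \cite[Problem 326]{bloom}). Is there a minimal asymptotic basis of order $2$ for which $a_k/k^2$ tends to a nonzero limit?

\medskip
Jia and Nathanson \cite{JN} constructed thin minimal asymptotic bases of every order. Chen \cite{chen1} obtained $A(x)\asymp x^\theta$ with a stronger form of minimality. These results prescribe only the order of magnitude of $A(x)$. For dense sets, Chen and Yang \cite{CY} showed that each number in $(0,1/h)$ is the density of a minimal asymptotic basis of order $h$. We also recall an informal announcement, by A.~Bhalla, of a positive answer to the problem above. We have not been able to consult it, and we claim no priority for the bare existence statement in order $2$.

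Our main result treats all orders and determines all possible limits.

\begin{theorem}\label{main}
Let $h\ge2$ and $\lambda>0$. There exists a minimal asymptotic basis $A$ of order $h$ with $a_k\sim\lambda k^h$ if and only if
$$\lambda\le\frac{\Gamma(1+1/h)^h}{h!}.$$
In this case $A$ can be chosen so that $hA=\N$.
\end{theorem}

Thus the nonzero limits in the problem of Erd\H os are exactly the numbers in $(0,\pi/8]$. The endpoint gives the following.

\begin{corollary}\label{unique}
There exists a minimal asymptotic basis $A$ of order $h$ such that $r_A(n)\ge1$ for all $n\in\N$, and $r_A(n)=1$ for all $n$ outside a set of density zero.
\end{corollary}

In order $2$, minimality can be imposed on an arbitrary thin basis.

\begin{theorem}\label{two}
For every thin asymptotic basis $A$ of order $2$, there exists a minimal asymptotic basis $A^*$ of order $2$ such that $(A\triangle A^*)(x)=o(\sqrt x)$.
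\end{theorem}

\begin{remark}\rm
To force minimality, we give each element integers that cannot be represented without it, by deleting competing summands at rapidly increasing scales. This device is well known. See Kiss, S\'andor and Yang \cite[Theorem 4]{KSY} for complements, and Chen \cite{chen2} for bases. In a thin basis a deletion may uncover many other integers, and these must be covered again at negligible cost.

For Theorem \ref{main} we therefore need a basis that attains the bound in Theorem B and consists of very few arithmetic progressions. We construct one in full. Progressions with coprime differences already occur in \cite{cassels}. Lemmas \ref{sep} and \ref{round} assign a separate plane to each target and match its lines with disjoint representations. This technique, and the random linear maps in Lemma \ref{round}, appear for two summands in Li, Li and Luo \cite[Section 3]{LLL}, who adapt them from work on covering codes.
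\end{remark}

Two questions remain open.

\begin{problem}
Does Theorem \ref{two} hold in every order $h\ge3$, with $o(x^{1/h})$ changes?
\end{problem}

\begin{problem}
Can the basis in Theorem \ref{main} be chosen so that the removal of any element $a$ leaves $\gg_a x^{1-1/h}$ integers up to $x$ unrepresented?
\end{problem}

\section{Proofs}

We write $\seg n=\{0,1,\dots,n-1\}$ and $\Z_m=\Z/m\Z$. A dot denotes dilation: $d\cdot S=\{ds:s\in S\}$. The next statement will be proved at the end of the section.

\begin{proposition}\label{core}
There exists $A_0\subseteq\N$ such that

(a) $A_0(x)\le(c_h+o(1))x^{1/h}$;

(b) every large $n$ is a sum of $h$ elements of $A_0$, each at least $n^{1-o(1)}$;

(c) $A_0\cap[0,x]$ is a union of $x^{o(1)}$ arithmetic progressions.
\end{proposition}

For Theorem \ref{two} we use the following result instead.

\medskip
\noindent{\bf Theorem C} (Alon, Bukh and Sudakov \cite{ABS}). {\em If $N$ is large, $S\subseteq\Z_N$ and $|S|\le\sqrt N$, then $S\subseteq B+B$ for some $B\subseteq\Z_N$ with $|B|=O(\sqrt N\log\log N/\log N)$.}

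\medskip
Taking two lifts of each element of $B$, we get the same statement for integer sets $S\subseteq\seg N$ and $B\subseteq[-N,N]$.

\begin{lemma}\label{witness}
Let $A$ be a thin asymptotic basis of order $h$. Suppose that

$(\alpha)$ $A_0\setminus A$ is finite, \quad or \quad $(\beta)$ $h=2$.

\noindent Then there exists a minimal asymptotic basis $A^*$ of order $h$ with $hA\subseteq hA^*$ and $(A\triangle A^*)(x)=o(x^{1/h})$.
\end{lemma}

\begin{proof}
Fix $a\in A$, $\varepsilon>0$ and $Z_0\ge1$. We first find a set $A'$ and an integer $n>Z_0$ such that
\begin{equation}\label{onestep}
A'\cap[0,Z_0]=A\cap[0,Z_0],\qquad hA\subseteq hA',\qquad n\notin h(A'\setminus\{a\}).
\end{equation}
Moreover, $(A\triangle A')(x)$ will be at most $\varepsilon x^{1/h}$ for all $x$, and will be $o(x^{1/h})$. In case $(\alpha)$ it will be bounded.

Let $Z$ be large. As $A$ is thin, some $n\in[Z,2Z]$ has $r_A(n)=O(1)$. Let $Q$ consist of the largest summand of each representation of $n$. Then $|Q|=O(1)$ and $Q\subseteq[Z/h,2Z]$. Put
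$$L=hA\setminus\big(h(A\setminus Q)\cup\{n\}\big)\subseteq[Z/h,\infty).$$
A \emph{patch} is a sumset $C_1+\cdots+C_h$ of finite sets of integers that does not contain $n$ and has minimum at least $Z/(2h)$. Its \emph{cost} is $\sum|C_i|$. We claim that $L$ can be covered by patches so that those with minimum at most $x$ have total cost at most $\eta(x)x^{1/h}$. Here $\eta(x)\to0$, and $\eta$ does not depend on $Z$.

Case $(\alpha)$. Each element of $L$ has a representation as in Proposition \ref{core}(b). Its summands lie in $A$, so one of them lies in $Q$. Hence all of them lie in $A_0\cap[Z^{1/2},Z^{1+o(1)}]$, which is a subset of $A$. By (a) and (c), $L$ is covered by $Z^{o(1)}$ sets $q+P_1+\cdots+P_{h-1}$, where $q\in Q$ and the $P_i\subseteq A$ are progressions with at most $Z^{1/h+o(1)}$ terms.

Only $O(1)$ points of $P_1\times\cdots\times P_{h-1}$ give the sum $n$. Cut each $P_i$ into $O(1)$ progressions so that the coordinates of these points become singletons, and discard the products consisting of these points. We may now assume that the sums avoid $n$. Each $P_i$ is a union of at most two sumsets $P_i'+P_i''$ with
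$$|P_i'|\le\lceil Z^{(h-1)/h^2}\rceil,\qquad |P_i''|\le Z^{1/h^2+o(1)}.$$
Take $C_i=P_i'$ for $i<h$ and $C_h=q+\sum_iP_i''$. We get finitely many patches, of total cost at most $Z^{1/h-1/h^2+o(1)}$.

Case $(\beta)$. Cut $[Z/2,\infty)$ into intervals $[y,1.1y)$. Since $L\subseteq Q+A$, the set $S=L\cap[y,1.1y)$ has $O(\sqrt y)$ elements. Put $P=(\log y)^{3/2}$. There are $\gg P/\log\log y$ primes in $[P,2P]$. For $s\in S$, only $O(\log y/\log\log y)$ of them divide $s-n\ne0$. So for one such prime $p$, only $O(\sqrt{y/\log y})$ elements of $S$ are congruent to $n$ modulo $p$. These form a patch with $C_2=\{0\}$.

Let $N=\lceil y/(10p)\rceil+1$. Split the rest of $S$ into $O(p)$ sets of size at most $\sqrt N$, each contained in some $r+p\cdot\seg N$ with $y\le r<y+p$ and $r\not\equiv n\pmod p$. By Theorem C, each lies in a patch $(r+p\cdot B)+p\cdot B$ with minimum at least $y/2$. The total cost for $S$ is
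$$O\big(\sqrt{py}\,\log\log y/\log y\big)=O\big(\sqrt y\,(\log y)^{-1/5}\big).$$
Summing over the intervals proves the claim.

We now place the patches at random, independently. For a patch with minimum $\mu$, choose independent uniform integers $o_1,\dots,o_{h-1}\in[\mu/(2h),\mu/h]$, and put $o_h=\mu-\sum_{i<h}o_i$. Translate $C_i$ so that its minimum is $o_i$. The sumset does not change. Similarly, choose uniform integers $z_1,\dots,z_{h-2}\in[n/(2h),n/h]$, and put $z_{h-1}=n-a-\sum_{i<h-1}z_i$.

Let $A'$ consist of $A\setminus Q$ (the old elements), together with all the $C_i$ and $z_i$ (the new elements). For large $Z$ every required property is clear, except the last one in \eqref{onestep}.

Only old elements up to $n$, and patches with $\mu\le2hn$, can take part in a representation of $n$. So there are $o(Z^{1/h})O(Z^{1-1/h})=o(Z)$ ways to select $h$ such terms with at least one new term. Suppose a selection does not take equally many terms from the $h$ sets of some patch, or does not use all the $z_i$ equally often. Then its sum is a nonconstant affine function of a variable that is uniform on $\gg Z$ values. It equals $n$ with probability $O(1/Z)$. We fix an outcome in which none of these sums equals $n$.

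The remaining selections are of three kinds. One term from each set of a patch gives a sum different from $n$. The sum of $z_1,\dots,z_{h-1}$ and an old element equals $n$ only if that element is $a$. For $h=2$ there is also $2z_1\ne n$. Finally, $n\notin h(A\setminus Q)$. This proves \eqref{onestep}.

Let $b_1,b_2,\dots$ contain every element of $\N$ infinitely often. At stage $k$, if $b_k$ belongs to the current set, apply the step above with $a=b_k$ and $\varepsilon=2^{-k}$. Take $Z_0$ larger than $k$ and than all earlier integers $n$. The hypotheses of the lemma persist, and the sets stabilize on every bounded interval. Their limit $A^*$ satisfies $hA\subseteq hA^*$. Dominated convergence gives $(A\triangle A^*)(x)=o(x^{1/h})$. Each $a\in A^*$ is treated infinitely often, and the resulting integers $n$ stay outside $h(A^*\setminus\{a\})$. Hence $A^*$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
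The relation $a_k\sim\lambda k^h$ is equivalent to $A(x)\sim cx^{1/h}$ with $c=\lambda^{-1/h}$. An asymptotic basis becomes a basis when finitely many elements are added, so Theorem B gives $c\ge c_h$.

Conversely, let $c\ge c_h$, and put $\Phi(s)=\sum_{a\in A_0}\exp(-sa)$. As $s\to0^+$, Proposition \ref{core}(a) gives $\Phi(s)\le(1+o(1))(h!/s)^{1/h}$. Part (b) gives
$$\Phi(s)^h+O(\Phi(s)^{h-1})\ge h!\sum_nr_{A_0}(n)\exp(-sn)\ge(1+o(1))\,h!/s.$$
Hence $\Phi(s)\sim(h!/s)^{1/h}$, and Karamata's Tauberian theorem yields $A_0(x)\sim c_hx^{1/h}$.

If $c>c_h$, then for $k=1,2,\dots$ adjoin the least integer $\ge(k/(c-c_h))^h$ that is not yet present. It exceeds this bound by $O(k)$. In all cases, adjoin also a long initial interval. We obtain a basis $A\supseteq A_0$ with $A(x)\sim cx^{1/h}$, and we apply Lemma \ref{witness}$(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
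Put $\varphi(t)=(c_h/h)t^{1/h-1}$ for $t>0$. By Dirichlet's integral, its $h$-fold convolution is
\begin{equation}\label{dirichlet}
\varphi^{*h}(t)=\big(c_h\Gamma(1+1/h)\big)^h=h!\qquad(t>0).
\end{equation}
Take $A$ from Theorem \ref{main} with $hA=\N$ and $A(x)\sim c_hx^{1/h}$. Place mass $x^{-1/h}$ at each point $a/x$, $a\in A$. On $[0,1]$ these measures converge weakly to $\varphi(t)\,dt$. Tuples with a repeated term contribute $O(x^{1-1/h})$, so $\sum_{n\le x}r_A(n)\sim x$. Since $r_A(n)\ge1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
This is Lemma \ref{witness}$(\beta)$.
\end{proof}

It remains to prove Proposition \ref{core}. We turn \eqref{dirichlet} into a covering by integers, using three lemmas. After $\varphi$ is split into colours, Lemma \ref{sep} arranges that almost every target is served by a single set of $h$ colours. Lemma \ref{round} rounds a fractional covering for one such set of colours. Lemma \ref{generic} allows all these roundings to be carried out at once.

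Give $H_m=\R\times\Z_m$ the product of Lebesgue measure and the uniform probability measure. The real coordinate is denoted by $t$. A \emph{system} on $H_m$ is a finite family $(f_b)$ of bounded, nonnegative, measurable functions with compact support. The indices are called colours. For a set $T$ of $h$ colours, $f_T$ is the convolution of the $f_b$ with $b\in T$, and $\vf$ is the vector $(f_T)_T$.

Functions on $H_m$ are also regarded as functions on $H_{mm'}$. If $(m,m')=1$, then $H_{mm'}=H_m\times\Z_{m'}$. In this case $g$ is a \emph{lift} of $f$ if its average over $\Z_{m'}$ is $f$.

\begin{lemma}\label{sep}
Let $(f_b)$ be a system on $H_m$, let $J$ be an interval with integer endpoints, let $\cP$ be an infinite set of primes not dividing $m$, and let $\varepsilon>0$. There exist a product $m'$ of primes from $\cP$ and a system of lifts $g_b$ on $H_{mm'}$ such that
$$\sum_T\int_{t\notin J}|g_T-f_T|<\varepsilon,\qquad\int_{t\in J}\Big(\sum_Tf_T-\max_Tg_T\Big)_+<\varepsilon.$$
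\end{lemma}

\begin{proof}
Write $|v|$ and $\|v\|$ for the $\ell^1$ and $\ell^2$ norms. For a nonnegative vector $v$ put $\psi(v)=|v|-\|v\|^2/|v|$, with $\psi(0)=0$. This function is nonnegative and Lipschitz, and $\max_Tv_T\ge|v|-\psi(v)$.

We show that for every $\eta>0$ there is a system $(g_b)$ whose averages over $\Z_{m'}$ are within $\eta$ of the $f_b$ in $L^1$, and
\begin{equation}\label{roundone}
\int_{t\notin J}|\vg-\vf|<\eta,\quad\int\big||\vg|-|\vf|\big|<\eta,\quad\int_{t\in J}\psi(\vg)<(1-h^{-3})\int_{t\in J}\psi(\vf)+\eta.
\end{equation}
This suffices. Iterating it with small $\eta$ makes the integral of $\psi$ arbitrarily small. At the end, multiply $g_b$ by $f_b/\bar g_b$, where $\bar g_b$ is its average, and use $f_b$ where $\bar g_b=0$. This gives an exact lift and changes $g_b$ by only $\int|f_b-\bar g_b|$ in $L^1$.

By approximation in $L^1$, assume that the $f_b$ are dyadic step functions with rational values. Let $\Delta$ be a small power of $2$. Choose $u>0$ such that the mass of each $f_b$ on each cell $[a\Delta,(a+1)\Delta)\times\{z\}$ is an integer multiple of $u$. Represent this mass by \emph{vertices} of colour $b$ and mass $u$, located at $(a,z)\in\Z\times\Z_m$. An \emph{edge} of type $T$ is a set of $h$ vertices with colour set $T$.

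Let $v_T(a,z)$ be $u^hm/\Delta$ times the number of edges of type $T$ with sum $(a,z)$. It does not depend on $u$. If $\pi$ is the $h$-fold convolution of $1_{[0,1)}$, then
$$\vf(t,z)=\sum_a\pi(t/\Delta-a)\,v(a,z).$$
This is a convex combination with at most $h$ terms. The numbers $v_T(a,z)$ are Riemann sums, so the vectors occurring in it tend to $\vf(t,z)$ uniformly as $\Delta\to0$.

Fix $\Delta$. Take a large $p\in\cP$, and take $u$ so that $\omega=u^hmp/\Delta$ tends to a prescribed $\omega_0>0$ as $p\to\infty$. Below we first let $p\to\infty$ and then $\omega_0\to0$. Give the vertices independent uniform labels in $\Z_p$. Each edge now has a sum $s=(a,z,\gamma)$, which we call its \emph{site}. Write $v=v(a,z)$.

Label sums of distinct edges are pairwise independent. So the number of edges of type $T$ at $s$ has mean $v_T/\omega$ and variance at most $v_T/\omega$. Call an edge \emph{isolated} if it meets no other edge at its site. The expected number of other edges at $s$ is $O(u^{1-2h}p^{-2})=O(u/\omega^2)=o(1)$.

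Call $s$ \emph{active} if $a\Delta\in J$ and $v\ne0$. For such $s$ choose a prime $w=w_s\sim|v|/\omega$. To each of the $w+1$ lines $\ell$ through the origin of $\F_w^2$, assign an independent random type $\theta(s,\ell)$ with distribution $v/|v|$. Match as many lines as possible with distinct isolated edges at $s$ of the same type. By the variance bounds, the expected number of unmatched lines and edges at $s$ is $o(1/\omega)$.

Introduce a torus $(\R/w_s\Z)^2$, with its probability measure, for each active $s$. On it, give a vertex the uniform distribution on $\ell+[0,1)^2$ if the vertex belongs to the edge matched with the line $\ell$ of $s$. Otherwise give it the uniform distribution on the torus. This is well defined, because the matched edges at $s$ are disjoint. Spread the mass of each vertex over its cell, at its label, and over the tori by the product of these distributions. Let $g_b$ be the total density of colour $b$. Its average over the new coordinates is $f_b$.

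The distributions belonging to two different lines have uniform convolution. Hence the convolution over an edge is uniform on every torus, except on the torus where that edge is matched, if there is one. Let $\pi_P(y)$ be the periodization of $\pi(y_1-P_1)\pi(y_2-P_2)$, and let $\mathbf e_T$ be the unit vectors. Then
$$\vg(t,z,\gamma,y)=\sum_a\pi(t/\Delta-a)\sum_{P\in\F_w^2}\pi_P(y_s)Z(s,P),\qquad s=(a,z,\gamma),$$
where
$$Z(s,P)=\omega\sum_{\text{unmatched edges at }s}\mathbf e_{\rm type}+\omega w\sum_{\text{matched }\ell\ni P}\mathbf e_{\theta(s,\ell)}.$$
For inactive $s$ all edges are unmatched, and the average over $P$ is omitted.

Define $\vg^*$ by replacing $Z(s,P)$ with $|v|\mathbf e_{\theta(s,\ell)}$ for active $s$, and with $v$ for inactive $s$. Here $\ell$ is the line through $P$, or a fixed line if $P=0$. The origin has weight $w^{-2}$ and contributes $O(\omega)$ to the mean error. By the estimates above,
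$$\mathbb E\int|\vg-\vg^*|=o(1).$$
Also $|\vg^*|=|\vf|$ everywhere.

Suppose that $t$ is at distance more than $h\Delta$ from the endpoints of $J$. If $t\notin J$, then $\vg^*=\vf$. If $t\in J$, then $\vg^*=\sum p_i|v_i|\mathbf e_{\theta_i}$ and $\vf=\sum p_iv_i$ are convex combinations with at most $h^3$ terms. Any two of the $\theta_i$ are independent or identical. Therefore
$$\mathbb E\|\vg^*\|^2\ge\|\vf\|^2+\sum p_i^2|v_i|\psi(v_i).$$
Since $\sum p_i^2\ge h^{-3}$, it follows that $\mathbb E\psi(\vg^*)\le(1-h^{-3})\psi(\vf)+o(1)$, uniformly as $\Delta\to0$. The remaining $t$ contribute $O(\Delta)$ to the integrals. Choose $\Delta$, $\omega_0$ and $p$ in this order. By Markov's inequality, some outcome satisfies \eqref{roundone}.

Finally, replace each circle by its subgroup of order $p'$, where the $p'\in\cP\setminus\{p\}$ are distinct large primes. The $g_b$ are step functions, so all averages, convolutions and integrals are approximated arbitrarily well. The product of these subgroups and $\Z_p$ is cyclic.
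\end{proof}

\begin{lemma}\label{round}
Let $F_1,\dots,F_h\ge0$ be finitely supported functions on a discrete abelian group $H$. Let $\kappa,\varepsilon>0$, and put $E=\{a:F_1*\cdots*F_h(a)\ge\kappa\}$, using counting measure. There exist a positive integer $W$, positive reals $w_i$ and sets $B_i\subseteq H\times\Z_W$ such that $B_i$ has at most $w_iF_i(a)$ elements above each $a\in H$, and
$$\kappa w_1\cdots w_h\le(1+\varepsilon)W,\qquad E\times\Z_W\subseteq B_1+\cdots+B_h.$$
\end{lemma}

\begin{proof}
We may assume that $E\ne\emptyset$. We first allow any finite abelian group in place of $\Z_W$.

Fix a small $\delta>0$. Let $w$ be a large prime, and define $n$ by $\kappa n^h=(1+\delta)w$. Place $\lfloor nF_i(a)\rfloor$ tokens of kind $i$ at $a$. For every $a\in E$ we can select $w+1$ tuples of tokens, one token of each kind, with sum $a$. Give the tokens distinct powers of $2$ as codes, and let $p$ exceed the sum of all codes.

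A \emph{vertex} is a token together with a label in $\Z_p$. If the token has kind $i$ and lies at $a$, we locate the vertex at $(a,\gamma)\in H\times\Z_p^h$. Here $\gamma_i$ is the label, and all other coordinates equal the code. For $s=(a,\gamma)\in E\times\Z_p^h$, each tuple selected for $a$ has exactly one labelling with sum $s$. If two tuples share a token, its two labels differ, because the sums of the other codes differ. So we obtain $w+1$ pairwise disjoint \emph{edges} with sum $s$. Match them with the lines through the origin of a copy of $\F_w^2$.

Let $V$ be the direct sum of these planes over all $s$, and put $d=\dim V$. For a vertex $x$ define a product subspace $V_x\subseteq V$. Its component at $s$ is the line of the edge at $s$ containing $x$, if there is one, and the whole plane otherwise. If an edge is matched with the line $\ell$ at $s$, then the sum of its $h$ spaces $V_x$ is the hyperplane $\{y:y_s\in\ell\}$. Indeed, in any other plane its vertices cannot all have the same line. For each $s$ these hyperplanes cover $V$.

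Put $d'=(h-1)d+1$. Choose linear surjections $\alpha_x:V\to V_x$ and independent uniformly random linear maps $\beta_x:V\to\F_w^{d'}$. Above the location of $x$ place the set $\{(\alpha_xy,\beta_xy):y\in V\}$. For an edge, the map $(y_x)\mapsto\sum\alpha_xy_x$ has a kernel of dimension $d'$. On this kernel $\sum\beta_xy_x$ is a uniformly random linear map, so it is singular with probability at most $1/(w-1)$. If it is invertible, the sum of the $h$ sets is the hyperplane times $\F_w^{d'}$.

Let $G=\Z_p^h\times V\times\F_w^{d'}$ and $y_0=npw^d$, so that $\kappa y_0^h=(1+\delta)|G|$. We have sets $B_i\subseteq H\times G$ with at most $y_0F_i(a)$ elements above $a$. For some outcome, the part $Z$ of $E\times G$ missed by their sum has size $o(y_0^h)$ as $w\to\infty$.

Choose a positive integer $M=o(y_0)$ with $|Z|\le M^h$. Append a cyclic factor of order $M^{h(h-1)}$, and multiply $B_i$ by the $i$th digit set in base $M^{h-1}$. For each $a\in E$ fix a decomposition $a=a_1+\cdots+a_h$ with all $F_i(a_i)>0$. Add $(a_1,\gamma,0)$ to $B_1$ whenever $(a,\gamma)\in Z$. For $i\ge2$, add to $B_i$ the $(i-1)$th digit set in base $M^h$, placed above $(a_i,0)$. Now everything is covered. We added at most $|E|M^h=o(y_0M^{h-1})$ elements to each set. Thus $w_i=(1+\delta)y_0M^{h-1}$ is admissible for a finite group $\prod_k\Z_{n_k}$.

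To make the group cyclic, take distinct large primes $W_k$. Map $z_k\in\seg{n_k}$ to $\lfloor z_kW_k/n_k\rfloor\in\Z_{W_k}$. Replace the image of $B_1$ by its sum with the integer box $\prod_k[0,W_k/n_k+h]$. The new sumset covers $E\times\prod_k\Z_{W_k}$, and $w_1$ is multiplied by $(1+o(1))\prod_kW_k/n_k$. Taking $\delta$ small completes the proof.
\end{proof}

Let $R_k$ be the space of rational polynomials in $\tau$ of degree less than $k$. Let $\cT$ be a finite family of $h$-element sets of colours. Given polynomials $Q_b$ of degree at most $(h-1)e$, put $S_T(x)=\sum_{b\in T}Q_bx_b$. We call $(Q_b)$ \emph{$e$-generic} if

(i) each $S_T:R_e^h\to R_{he}$ is bijective;

(ii) the natural map $R_{he-1}\to\bigoplus_{T\in\cT}R_{he-1}/S_T(R_{e-1}^h)$ is surjective.

\noindent Condition (ii) says that $(r,(x^T)_T)\mapsto(r-S_Tx^T)_T$ is onto $R_{he-1}^{\cT}$. So both conditions say that certain matrices have full rank, and they are Zariski open.

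\begin{lemma}\label{generic}
If $e>(h-1)|\cT|$, then an $e$-generic family exists. If $(Q_b(\tau))$ is $e$-generic, then $(Q_b(\tau^2))$ is $2e$-generic.
\end{lemma}

\begin{proof}
For a fixed $T$, take $Q_b=\prod_{c\in T\setminus\{b\}}p_c$ with pairwise coprime $p_c$ of degree $e$. Then $S_T(x)=0$ forces $p_b\mid x_b$ for all $b$, so $x=0$. Hence (i) holds on a nonempty open set.

For (ii), choose pairwise coprime polynomials $G_T$ of degree $h-1$. Consider the linear space of families with $G_T\mid Q_b$ whenever $b\in T$. Fix $T$. Choose pairwise coprime $p_c$ ($c\in T$) of degree $e-1$, so that each $G_{T'}$ with $T'\ne T$ divides some $p_c$ with $c\notin T'$. Put $Q_b=G_T\prod_{c\in T\setminus\{b\}}p_c$ for $b\in T$, and $Q_b=0$ otherwise. This family lies in our space, and $S_T$ is injective on $R_{e-1}^h$.

By openness, some family in the space makes all the $S_T$ injective on $R_{e-1}^h$. Comparing dimensions, we see that $S_T(R_{e-1}^h)$ is then the set of all multiples of $G_T$ in $R_{he-1}$. So (ii) follows from the Chinese remainder theorem. Two nonempty Zariski open sets meet, and the first assertion follows.

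The second assertion follows by separating even and odd powers, since $R_{2k}=R_k(\tau^2)\oplus\tau R_k(\tau^2)$ and $R_{2k-1}=R_k(\tau^2)\oplus\tau R_{k-1}(\tau^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
\emph{Step 1. Scales.} Choose integers $e_j=2^{k_j}$ and $U_j>0$ for $j\ge0$, with $k_0$ large, such that
$$e_{j+1}\in\{e_j,2e_j\},\qquad e_j\mid U_j,\qquad U_{j+1}=U_j+e_j.$$
A doubling is possible whenever $2e_j\mid U_{j+1}$. We double infinitely often, with at least twenty steps between doublings. Put
$$X_j=2^{hU_j-\lfloor\log_2U_j\rfloor},\qquad I_j=[X_j,X_{j+1}),\qquad\delta_j=h^2/k_j\le1/100.$$
Then $X_{j+1}/X_j$ is $2^{he_j}$ or $2^{he_j-1}$.

The constants in $O_e$, $\gg_e$ and $\asymp_e$ depend only on $h$ and $e_j$, and not on the times of the doublings. Finitely many such functions of $e_j$ occur below. We double so rarely that all of them, and their reciprocals, are at most $\log U_j$ for large $j$. Only large $j$ will contribute to $A_0$.

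Let $\cB_j$ be disjoint sets of $k_j$ colours, and put $f_b=k_j^{-1}\varphi1_{I_j}$ for $b\in\cB_j$. Let $\cT_j$ be the family of $h$-element subsets of $\cB_{j-1}\cup\cB_j$. Consider the integral \eqref{dirichlet} for $t\in I_j$. The part in which some variable is below $X_{j-1}$ has relative size $O((X_{j-1}/X_j)^{1/h})$. Repeated colours account for a proportion at most $\binom h2/k_{j-1}$. Hence
\begin{equation}\label{total}
\sum_{T\in\cT_j}f_T(t)\ge1-\delta_j\qquad(t\in I_j).
\end{equation}

\emph{Step 2. Separating the sets of colours.} Partition the primes into five infinite classes. Operation $j$ applies Lemma \ref{sep} to the current functions with colours in $\cB_{j-1}\cup\cB_j$, with $J=I_j$ and the class $j\bmod5$. We perform all even operations first and then all odd ones. Each function is lifted twice.

Let $T\in\cT_j$ and $i\ne j$. If $T\in\cT_i$, operation $i$ changes the convolution of $T$ on $I_j$ arbitrarily little in $L^1$. Suppose instead that it affects some but not all members of $T$. An unaffected member has a modulus built by other operations, whose indices are within $3$ of $i$. So it does not depend on the new coordinate, and the convolution does not change at all.

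After the operations, approximate all functions in $L^1$ by continuous ones. We obtain continuous $g_b\ge0$ on $H_{m_b}$, supported over $I_j$ for $b\in\cB_j$. Their averages $\bar g_b$ over the residues satisfy $\int|\bar g_b-f_b|\le\delta_jX_j^{1/h}/k_j$. By \eqref{total} and Lemma \ref{sep}, we can also arrange that
\begin{equation}\label{bad}
\text{the set where }t\in I_j\text{ and }\max_{T\in\cT_j}g_T<1-2\delta_j\text{ has measure at most }\delta_jX_j.
\end{equation}

We make all these choices after the rescaling $f(t)\mapsto X_j^{1-1/h}f(X_jt)$. It fixes $\varphi$ and preserves the values of $h$-fold convolutions. The tolerances depend only on $e_j$, and we make the same choice whenever the same data recur. Thus $m_b$ and the rescaled $g_b$ belong to a finite set depending only on $e_j$.

By uniform continuity, we can therefore choose powers of two $\Delta_j$, with $X_j/\Delta_j$ a large integer depending only on $e_j$, that have the following properties. Let $T\in\cT_j$ and $b\in\cB_j$.
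\begin{itemize}
\item $g_T$ changes by at most $\delta_j$ when $t$ changes by at most $h\max(\Delta_{j-1},\Delta_j)$.
\item Riemann sums for $g_T$ with meshes in $\{\Delta_{j-1},\Delta_j\}$ have error at most $\delta_j$.
\item For all $x$,
\begin{equation}\label{riemann}
\Delta_j\sum_{a\in\Delta_j\Z,\ a\le x+\Delta_j}\bar g_b(a)\le\int_0^xf_b+2\delta_jX_j^{1/h}/k_j.
\end{equation}
\end{itemize}

\emph{Step 3. The common differences.} For $b\in\cB_j$ we shall put $D_b=P_b(2^{U_j/e_j})$, where $P_b$ has degree $(h-1)e_j$.

Fix $j$, and put $e=e_{j+1}$, $q=2^{\lfloor U_{j-1}/e\rfloor}$ and $\cT=\cT_j\cup\cT_{j+1}$. For $|i-j|\le1$ we have $2^{U_i/e_i}=\mu_iq^{e/e_i}$ with an integer $1\le\mu_i\le64$. So for $b\in\cB_i$,
$$D_b=Q_b(q),\qquad Q_b(\tau)=P_b(\mu_i\tau^{e/e_i}).$$
We have $e_{j-1}>(h-1)|\cT|$, since $k_0$ is large. The $Q_b$ can be arbitrary polynomials in $\tau^{e/e_{j-1}}$ of degree at most $(h-1)e$. By Lemma \ref{generic}, some rational choice of the $P_b$ makes $(Q_b)$ $e$-generic. A suitable product of minors is therefore a nonzero polynomial $\Theta_j$ in the coefficients of the $P_b$. It has degree $O_e(1)$, and its nonvanishing implies genericity.

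Each coefficient occurs in at most three of the $\Theta_j$. Fix the coefficients one at a time, keeping all $\Theta_j$ nonzero. Only $O_e(1)$ values are excluded each time. So we may take all coefficients of $P_b$ to be positive multiples of $m_b$ of size $O_e(1)$. Writing $Y=q^e$ and $U=U_j$, we have
$$m_b\mid D_b,\qquad D_b\asymp_eY^{h-1},\qquad X_j\asymp_eY^h/U,\qquad q\ge2^{U/e-2}.$$

For $T\in\cT$ define $\sigma_T(x)=\sum_{b\in T}D_bx_b$ on $\R^h$. Put $d_T=\gcd(D_b:b\in T)$ and $\Lambda_T=\Z^h\cap\ker\sigma_T$. Let $\nu=O_e(1)$ be a common denominator of the matrices $S_T^{-1}$.

Expand $n\in\seg{Y^h}$ in base $q$, apply $\nu S_T^{-1}$, and substitute $\tau=q$. This shows that $\nu n=\sigma_T(x)$ for an integer vector $x$ of size $O_e(Y)$. In particular $d_T\mid\nu$. If $v\in\Lambda_T$ and $0<\|v\|\le Y$, each of these $Y^h$ integers has at least $Y/\|v\|$ preimages in a box with $O_e(Y^h)$ points. Hence all nonzero $v\in\Lambda_T$ have $\|v\|\gg_eY$.

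The Voronoi cell $K_T$ of $\Lambda_T$ in $\ker\sigma_T$ therefore contains a ball about $0$ of radius $\gg_eY$. It is convex and has volume $O_e(Y^{h-1})$, so its diameter is $O_e(Y)$. Reducing modulo $\Lambda_T$, we can fix, once for each $T$, a vector $\zeta_T$ of size $O_e(Y)$ with $\sigma_T(\zeta_T)=1$ and $d_T\zeta_T\in\Z^h$. Put $L_T=\Z^h+\Z\zeta_T$. Then $\sigma_T(L_T)=\Z$, and
\begin{equation}\label{integral}
x\in L_T\text{ and }d_T\mid\sigma_T(x)\quad\Longrightarrow\quad x\in\Z^h.
\end{equation}
Let $M_j=O_e(1)$ be a common multiple of all $d_T$ and $m_b$ with $b\in T\in\cT$.

\emph{Step 4. One integer with many prescribed positions.} We claim the following. Let $\rho\in\seg{M_j}$. For some or all $T\in\cT$, let $\xi_T\in\R^h$ be vectors of size $O_e(Y)$ with a common value $\sigma_T(\xi_T)=a$. Then there are an integer $r\equiv\rho\pmod{M_j}$ and vectors $x_T\in L_T$ with
\begin{equation}\label{control}
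\sigma_T(x_T)=r,\qquad\|x_T-\xi_T\|=O_e(Y/q),\qquad r=a+O_e(Y^h/q).
\end{equation}

Choose any missing $\xi_T$ arbitrarily subject to the same conditions. For $G\in R_{he}$, let ${\rm top}_T(G)$ be the vector of coefficients of $\tau^{e-1}$ in $S_T^{-1}G$. The kernel of ${\rm top}_T$ is $S_T(R_{e-1}^h)$. If $l_b$ is the leading coefficient of $Q_b$, then $\sum_bl_b\,{\rm top}_T(G)_b$ is the coefficient of $\tau^{he-1}$ in $G$. So by (i) and (ii), the image of $G\mapsto({\rm top}_T(G))_T$ consists of all families $(c_T)$ for which $\sum_bl_bc_{T,b}$ is independent of $T$. The same holds over $\R$. There is a right inverse of norm $O_e(1)$, since only $O_e(1)$ matrices can occur.

Take $c_T=(\xi_T-\rho\zeta_T)/q^{e-1}=O_e(q)$. Then $\sum_bl_bc_{T,b}=(a-\rho)/q^{he-1}+O_e(1)$. Hence there is a real polynomial $G$ with coefficients $O_e(q)$ and ${\rm top}_T(G)=c_T+O_e(1)$ for all $T$. Round its coefficients to multiples of $\nu M_j$. Then
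$$r=\rho+G(q),\qquad x_T=\rho\zeta_T+(S_T^{-1}G)(q)$$
satisfy \eqref{control}.

\emph{Step 5. The progressions.} For $b\in\cB_j$ put $N_b=\Delta_j/D_b\asymp_eY/U$. For each $a\in\Delta_j\Z\cap I_j$ and $\rho\in\seg{M_j}$, take
$$\big\lceil(1+10\delta_j)g_b(a,\rho)D_b/M_j\big\rceil$$
progressions of colour $b$, position $a$ and residue $\rho$. Each has the form
\begin{equation}\label{prog}
\{r+D_bx:x\in\Z,\ -\delta_jN_b\le x\le(1+\delta_j)N_b\}.
\end{equation}
Its starting point $r$ is supplied by Step 4. The vectors $\xi_T$, for $T\ni b$, will be prescribed in Step 6, separately for each $T$.

By \eqref{control}, all terms of \eqref{prog} exceed $a-\Delta_j$. The ceilings cost $O_e(Y/U)\le\delta_jX_j^{1/h}$ elements in total. By \eqref{riemann}, the colours in $\cB_j$ contribute at most
\begin{equation}\label{count}
(1+O(\delta_j))\int_{I_j\cap[0,x]}\varphi+O(\delta_jX_j^{1/h})
\end{equation}
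elements up to $x$, and none if $x<X_j/2$. The constants here depend only on $h$. The number of these progressions is $O_e(U)$.

\emph{Step 6. Covering by one set of colours.} Fix $T$. Let $j$ be the least index with $T\in\cT_j$, and write $\delta=\delta_j$ and $d=d_T$. The function $g_T$ depends on the residue only modulo $\gcd(m_b:b\in T)$, which divides $d$. So averaging each factor over residue classes modulo $d$ does not change $g_T$. We prescribe the $\xi_T$ so that
\begin{equation}\label{covered}
\begin{gathered}
\text{every integer }n\text{ with }g_T(n,n\bmod d)\ge1-3\delta\text{ is a sum}\\
\text{of }h\text{ terms of progressions, one of each colour in }T.
\end{gathered}
\end{equation}

Write $T=\{1,\dots,h\}$ and $\ell_i=N_iD_i\in\{\Delta_{j-1},\Delta_j\}$. Take $\ell_h$ to be the smallest, so that it divides every $\ell_i$. Put $H=\ell_h\Z\times\Z_d$. For $a\in\ell_i\Z$, let $F_i(a,z)$ be $X_j^{1-1/h}$ times the mean of $g_i(a,\rho)$ over $\rho\equiv z\pmod d$. For other $a$ put $F_i(a,z)=0$. At least $y_iF_i(a,z)$ progressions of colour $i$ have position $a$ and residue $z$ modulo $d$, where
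$$y_i=(1+10\delta)D_iX_j^{1/h-1}/d\asymp_eU^{1-1/h}.$$
Put
$$\kappa=\frac{(1-5\delta)(dX_j)^{h-1}}{\ell_1\cdots\ell_{h-1}},\qquad V=\frac{D_h}{dN_1\cdots N_{h-1}}.$$
By the Riemann sum estimate, $E=\{F_1*\cdots*F_h\ge\kappa\}$ contains every $(a,z)\in H$ with $g_T(a,z)\ge1-4\delta$. Apply Lemma \ref{round} with $\varepsilon=\delta$. After rescaling $H$, its input belongs to a finite set depending only on $e_j$. So $W$, $w_i$ and $1/w_i$ are $O_e(1)$. Moreover,
\begin{equation}\label{budget}
W\prod_{i=1}^h\frac{y_i}{w_i}\ge\frac{\kappa y_1\cdots y_h}{1+\delta}=\frac{(1-5\delta)(1+10\delta)^h}{1+\delta}\,V\ge(1+\delta)V.
\end{equation}

Let $K=\{(x_1/N_1,\dots,x_{h-1}/N_{h-1}):x\in K_T\}$. The projection of $\Lambda_T$ to the first $h-1$ coordinates has index $D_h/d$, so $K$ has volume $V$. It is convex, has diameter $O_e(U)$, and contains a ball about $0$ of radius $\gg_eU$.

For $i<h$ put $n_i=\lfloor y_i/w_i\rfloor$. In $\Z^{h-1}$, let $C_1$ be the set $W\cdot\seg{n_1}$ on the first axis. For $1<i<h$, let $C_i$ be the set $\seg{n_i}$ on the $i$th axis. Let $C_h$ consist of the points of
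$$Wn_1\Z\times n_2\Z\times\cdots\times n_{h-1}\Z$$
within distance $U^{1-1/(2h)}$ of $K$. Their fundamental boxes lie in the dilate of $K$ by $1+O_e(U^{-1/(2h)})$. Comparing volumes and using \eqref{budget}, we get $|C_h|\le y_h/w_h$.

Identify $\Z_W$ with $\seg W$ on the first axis, and put $B_i^*=B_i+C_i\subseteq H\times\Z^{h-1}$. This set has at most $y_iF_i(a,z)$ elements above $(a,z)$. Furthermore, $B_1^*+\cdots+B_h^*$ contains $(a,z,v)$ whenever $(a,z)\in E$ and $v$ is within distance $h$ of $K$. Indeed, first use the $B_i$ to match $(a,z)$ and $v_1\bmod W$. Then use $C_1,\dots,C_{h-1}$ to reach a lattice point within distance $O_e(U^{1-1/h})$ of $v$. This point lies in $C_h$.

Let $\xi(a,v)\in\R^h$ have coordinates $N_iv_i$ for $i<h$, and satisfy $\sigma_T(\xi(a,v))=a$. This defines an isomorphism from $\ell_h\Z\times\Z^{h-1}$ onto $\prod_iN_i\Z$. To the elements $(a,z,v)$ of $B_i^*$, assign distinct progressions of colour $i$, position $a$ and residue $z$ modulo $d$. For each of them prescribe $\xi_T=\xi(a,v)$, which has size $O_e(Y)$.

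Now let $n$ be as in \eqref{covered}. Choose $x\in L_T$ with $\sigma_T(x)=n$ and $x\in(0,\dots,0,n/D_h)+K_T$. Write $x=\xi(a,v)+u$ with $0\le u_i<N_i$. Then $v$ is within distance $h$ of $K$. Also $0\le n-a<\sum\ell_i$, so $(a,n\bmod d)\in E$. Express $(a,n\bmod d,v)$ as a sum of elements of the $B_i^*$.

Let $r_i$ and $x^{(i)}\in L_T$ be given by \eqref{control} for the $h$ assigned progressions. Since $\sum r_i\equiv n\pmod d$, the vector $x'=x-\sum x^{(i)}$ is integral by \eqref{integral}. We have $x'=u+O_e(Y/q)$, so $-\delta N_i\le x_i'\le(1+\delta)N_i$. Finally,
$$n=\sum_{i=1}^h(r_i+D_ix_i').$$
This proves \eqref{covered}.

\emph{Step 7. The remaining integers.} Divide $I_j\times\Z_{M_j}$ into cells $[a,a+\Delta_j)\times\{\rho\}$. Suppose that a cell contains a point $(n,n\bmod M_j)$ with $n$ not yet represented. By \eqref{covered}, the whole cell lies in the set described in \eqref{bad}. Hence the missing integers of $I_j$ lie in $F+M_j\cdot\seg L$, where $F\subseteq I_j$ and
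$$L=\lceil\Delta_j/M_j\rceil,\qquad|F|=O_e(1),\qquad|F|L\le2\delta_jX_j.$$
Put $G=\lceil(\delta_jX_j)^{1/h}\rceil$ and $s=\lfloor X_j/h\rfloor$. These integers are covered by the sum of the $h$ sets
$$s+M_jG^i\cdot\seg G\quad(0\le i\le h-2),\qquad F-(h-1)s+M_jG^{h-1}\cdot\seg{\lceil L/G^{h-1}\rceil}.$$
Together they consist of $O_e(1)$ progressions and have $O((\delta_jX_j)^{1/h})$ elements, all at least $s$.

Let $A_0$ be the union of these sets and of the progressions \eqref{prog}, over all large $j$. The $X_j$ grow at least geometrically and $\delta_j\to0$. Summing \eqref{count} and the last estimate, we obtain
$$A_0(x)\le\int_0^x\varphi+o(x^{1/h})=(c_h+o(1))x^{1/h},$$
which is (a). Every large $n\in I_j$ has been represented with summands at least $X_{j-1}/2$. Since $\log X_{j+1}\sim\log X_{j-1}$, this gives (b). Finally, index $j$ contributes $O_e(U_j)\le U_j^2$ progressions, so $O((\log x)^3)$ progressions meet $[0,x]$. This gives (c), and the proof is complete.
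\end{proof}

\end{document}
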